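# Shallow ReLU$^k$ Networks Miss the Sobolev Rate in $L_p$ for $p<2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p\ge2$ and moderate smoothness $s$, shallow ReLU$^k$ networks with $n$ neurons approximate the unit ball of $W^s_p$ in $L_p$ at the rate $n^{-s/d}$. Mao, Siegel and Xu asked whether this extends to $1\le p<2$. We show that it does not. For all $d\ge2$, $k\ge0$, $s>0$ and $1\le p<2$, the error is larger by a positive power of $n$, with no restriction on the weights. The proof tests networks against Lizorkin functions whose Radon-domain profile misses the neurons, and then applies a rigidity theorem for sums of functions supported on lines. We also bound the loss: up to logarithms, the exponent $\min\{k+1,s/(d+\gamma)\}$ is attained, where $\gamma=(2/p-1)/(k+1)$.

## 1 Introduction

The subject of this paper is the set of shallow networks
$$\Sigma_n^k=\Big\{\sum_{i=1}^n a_i\,\sigma_k(\theta_i\cdot x-t_i):\ a_i,t_i\in\mathbb R,\ \theta_i\in\mathbb S^{d-1}\Big\},$$
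where $\sigma_k(t)=t^k$ for $t>0$ and $\sigma_k(t)=0$ otherwise. On a bounded Lipschitz domain $\Omega\subset\mathbb R^d$, its approximation power is measured by
$$E_n=\sup_{\|f\|_{W^s_p(\Omega)}\le1}\ \inf_{F\in\Sigma^k_n}\|f-F\|_{L_p(\Omega)} .$$
The benchmark is $n^{-s/d}$. Splines and wavelets attain it for every $p$, and so do shallow networks with a smooth nonpolynomial activation [8].

For ReLU$^k$ networks and smoothness up to $k+(d+1)/2$, the benchmark was reached for $p=2$ in [14], for $p=\infty$ in [1, 18], and for all $2\le p\le\infty$ and integer $s$ by Mao, Siegel and Xu [7]. The latter authors note that it also holds for $p<2$ if $d=1$, and they pose the case $d>1$, $1\le p<2$ as an open problem. Since then, Li, Liu and Shi [5] have obtained upper bounds in this range through spectral Barron spaces, leaving their optimality open. Related recent work treats Radon-domain $L_p$ spaces [3] and critical Besov classes under a coefficient budget [17]. For unrestricted weights, the known lower bounds are the saturation order $n^{-(k+1)}$ and the pseudo-dimension bound $(n\log n)^{-s/d}$, see [6, 7].

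We answer the question in the negative. For $d\ge2$, $k\ge0$, $s>0$ and $1\le p<2$, there is an exponent $r_0<s/d$ such that, for $n\ge2$,
$$c\,n^{-r_0}\le E_n\le C\,n^{-r_1}(\log n)^{k+3},\qquad r_1=\min\Big\{k+1,\frac{s}{d+\gamma}\Big\},\quad\gamma=\frac{2/p-1}{k+1}.$$
Hence, for $p<2$, freely adapted ReLU$^k$ neurons are polynomially worse than a fixed spline space. The gap $s/d-r_0$ that we obtain is very small, and we do not determine the exact exponent.

Our starting point is the key idea of Neumayer and Unser [11]. On the Lizorkin space, the operator that relates a network to its parameters [12, 13] is a homeomorphism, so that test functions can be prescribed in the parameter domain. They use this to construct a predual and to prove representer theorems. We use it to construct test functions that annihilate a given network, are supported over prescribed regions, and still detect the target. The target is a row of bumps with random signs. If $p<2$, the part of a small residual that matters is concentrated on few points, and each point acts on the parameter domain along a line. A good network would therefore express the signs, almost everywhere, as a sum over few transversal lines.

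Most of the work goes into showing that this is impossible. Here, we borrow the subsampling argument of Katz and Trevisan [4], decorrelation by conditioning [9, 16], and Maurey's empirical method [15]. Large weights are handled with polynomials of the type used by Halász in Turán's power-sum theory [10].

Section 2 fixes the notation, and Section 3 provides the test functions. The rigidity theorem is proved in Section 4. In Section 5, we deduce the lower bound and then establish the upper bound. Section 6 concludes, and one technical proof is deferred to the appendix.

## 2 Mathematical Preliminaries

We write $x=(x',x_d)$ and normalize the Fourier transform by $g(x)=\int\widehat g(\xi)e^{i\xi\cdot x}d\xi$. The Lizorkin space $\mathcal S_{\rm Liz}(\mathbb R^d)$ consists of the Schwartz functions with vanishing moments. Constants hidden in $\lesssim$ depend only on fixed parameters, such as $d,k,p,s,\Omega$, and on the orders of differentiation and decay involved.

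Translating or dilating $\Omega$ changes $E_n$ by at most a constant factor. We use two standard properties of $W^s_p$. First, $\|f\|_{W^s_p}\lesssim\|f\|_p^{1-s/m}\|f\|_{W^m_p}^{s/m}$ for integers $m>s$. Second, each $f$ in the unit ball has an extension, supported in a fixed neighborhood of $\overline\Omega$, with $\|f\|_p\lesssim1$ and with $m$th differences $\|\Delta^m_hf\|_p\lesssim|h|^s$.

Entropy is denoted by $\mathrm H$ and mutual information by $\mathrm I$. We need four elementary facts.

* A random list of mean length $\lambda$ over an alphabet of size $e^b$, $b\ge1$, has entropy $\lesssim(\lambda+1)b$.
* For independent $G_j$, it holds that $\sum_j\mathrm I(G_j;\mathcal F)\le\mathrm I(G;\mathcal F)$.
* Probability vectors satisfy $\sum(p_i-q_i)^2/(p_i+q_i)\le2\sum p_i\log(p_i/q_i)$.
* Independent centered variables with $|Y_b|\le2a$ and $\sum\mathbb EY_b^2\le a^2$ satisfy $\mathbb E(\sum Y_b)^6\lesssim a^6$.

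## 3 Lizorkin Test Functions for Networks

We describe nonvertical hyperplanes as $x_d=t+\omega\cdot x'$. In this chart, the inversion used in [11] is explicit, and the spectrum of the prescribed profile determines the support of the test function. The resulting functions are relatives of ridgelets [2].

**Lemma 1.** *Let $H\in\mathcal S(\mathbb R^d)$ be a real function of $(t,\omega)$ whose Fourier transform is supported in $\{(\tau,\eta):|\tau|\ge1,\ |\eta|_\infty\le|\tau|\}$. Set*
$$\Psi_H(x)=\frac1{k!}\int_{\mathbb R}(-i\tau)^{k+1}|\tau|^{d-1}\widehat H(\tau,\tau x')\,e^{i\tau x_d}\,d\tau .$$
*Then, $\Psi_H\in\mathcal S_{\rm Liz}(\mathbb R^d)$ vanishes unless $x'=\eta/\tau$ for some $(\tau,\eta)\in\operatorname{supp}\widehat H$. Moreover,*
$$\int\Psi_H(x)\,\sigma_k(x_d-t-\omega\cdot x')\,dx=H(t,\omega),\tag{1}$$
$$\int\Psi_H(x)\,\Psi_H(x',x_d+t+\omega\cdot x')\,dx=\frac{2\pi}{k!^2}\int|\tau|^{2k+d+1}|\widehat H|^2e^{i(\tau t+\eta\cdot\omega)}\,d\tau\,d\eta.\tag{2}$$

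*Proof.* The function $\Psi_H$ is real and Schwartz, and its spectrum avoids $\{|\xi_d|<1\}$. The support property is immediate. Integrating by parts $k+1$ times in $x_d$ turns the left-hand side of (1) into $\iint|\tau|^{d-1}\widehat H(\tau,\tau x')e^{i\tau(t+\omega\cdot x')}d\tau\,dx'$, and we substitute $\eta=\tau x'$. Plancherel's theorem in $x_d$ and the same substitution give (2). ∎

Schwartz tails cannot be discarded if they are multiplied by arbitrary weights. The next lemma, proved in Appendix A, removes this obstacle.

**Lemma 2.** *For each $R_0>0$, there are a cube $Q_*$ and a constant $C$ with the following property. Let $h\in C^\infty(\mathbb R\times\mathbb S^{d-1})$ vanish for $|t|\ge R_0$ and satisfy $h(-t,-\theta)=(-1)^{k+1}h(t,\theta)$. Then, every $F=\sum_{i\le n}a_i\sigma_k(\theta_i\cdot x-t_i)$ satisfies*
$$\Big|\sum_ia_ih(t_i,\theta_i)\Big|\le Cn^C\|h\|_{C^{k+d+2}}\|F\|_{L_1(Q_*)} .$$

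## 4 Random Signs and Transversal Lines

Let $L\in\mathbb N$ and let $T$ be a power of two. We equip $\mathcal Z=\{1,\dots,L\}^2$ with the uniform probability measure $|\cdot|$. A position $y\in\mathbb Z^2$ with $|y|_\infty\le TL$ defines the line
$$\ell(y)=\{(j,l)\in\mathcal Z:\ |y_2-j-y_1l/L|\le T\}.$$
For $r=|y-y'|_\infty>0$, it holds that
$$|\ell(y)|\le 3T/L,\qquad|\ell(y)\cap\ell(y')|\lesssim T^2/(Lr).\tag{3}$$
Indeed, if $|y_1-y_1'|\ge r/2$, the lines meet for $O(TL/r)$ values of $l$. Otherwise, they are disjoint unless $r\le4T$.

An *atom* is a position $y$ together with a function $\varphi\colon\mathcal Z\to[-1,1]$ that vanishes outside $\ell(y)$. It is *active* at $z$ if $z\in\ell(y)$.

**Theorem 1.** *For each $\alpha\in(0,1]$, there is $C_1\ge2$ such that the following holds for large $T$ and $T^{C_1}\le L\le e^T$. Let $\mathcal D$ be a set of at most $e^T$ atoms, all with $y_1\ge L/4$. Then, there is $G\in\{\pm1\}^L$ such that*
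$$\Big|\Big\{(j,l):\Big|G_j+\sum_{i=1}^N\varphi_i(j,l)\Big|>\tfrac1{10}\Big\}\Big|>T^{-\alpha}$$
*for all $N\le TL$ and all $\varphi_1,\dots,\varphi_N\in\mathcal D$.*

The proof occupies the rest of this section, in which constants depend only on $\alpha$. Assume that every $G$ admits a list of atoms that violates the conclusion. Fix one such list for each $G$, and draw $G$ uniformly. Add the $L$ *signal atoms*: the $j$th has position $(0,j)$, equals $G_j$ on $\{j\}\times\{1,\dots,L\}$, and vanishes elsewhere. This gives at most $2TL$ atoms, whose sum has modulus at most $1/10$ outside a set of measure $\delta=T^{-\alpha}$.

We will reveal a little information on $G$, after which distant atoms are almost independent. A multiscale argument then shows that their sum cannot be so concentrated. Throughout, $z$ is uniform in $\mathcal Z$ and independent of everything else. The parameters are
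$$\Delta=\delta^{-1/24},\quad J=\lceil2500/\alpha\rceil,\quad E=\lceil144/\alpha\rceil,\quad i_e=1+e(J+6),\quad I=i_{E+1}+J,$$
and $A_i=T^{300^{i+1}}$ for $0\le i\le I$. We choose $C_1$ such that $L\ge A_I^2$.

### 4.1 Geometric Preparation

Consider the dyadic squares in the plane of positions, shifted by a common integer vector. Those of side $A_i$ have *level* $i$. The words parent and child refer to consecutive levels.

First, we delete all atoms at positions that carry more than $T^4$ atoms. We also delete each atom that, for some $i$, is within $A_i/T^4$ of the boundary of its level-$i$ square. By (3) and an average over shifts, we can fix the shift such that $z$ lies on a deleted line with probability $\lesssim T^{-2}$. From now on, only the remaining atoms are considered. Their sum $X$ satisfies
$$\mathbb P(|X(z)|>1/10)\lesssim\delta.\tag{4}$$

Second, a point with more than $T^6$ active atoms lies on a fraction at least $T^5/(2L)$ of the lines. A greedy choice therefore covers all these points by the lines of $O(LT^{-5}\log L)=O(L/T^4)$ atoms. Let $W$ be the complement of these lines. Then, $|\mathcal Z\setminus W|\lesssim T^{-3}$, and at most $T^6$ atoms are active at each point of $W$.

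Third, call a dyadic square $Q$ of side $r\in[T^{200},A_I]$ *dense* if $3Q$ contains at least $rT^{-100}$ atoms. There are $O(T^{101}L/r)$ dense squares of side $r$. We say that $Q$ *meets* $z$ if $z\in\ell(y)$ for some $y\in Q$, which has probability $\lesssim r/L$. Hence, the mean number of dense squares that meet $z$ is $O(T^{102})$.

Call $z$ *irregular* if some square of level $i+1\ge1$ contains no dense square meeting $z$, but two of its children contain atoms active at $z$. Then,
$$\mathbb P(z\text{ is irregular})\lesssim T^{-96}.\tag{5}$$
To see this, let $y,y'$ be the positions of these two atoms, so that $|y-y'|_\infty\ge A_0/T^4$. Choose a dyadic $r$ with $r/2<|y-y'|_\infty\le r$. The dyadic square of side $r$ that contains $y$ lies in the common parent and meets $z$, so it is not dense. For each first atom and each $r$, this leaves at most $rT^{-100}$ second atoms. Now, (5) follows by summing (3) over $2TL$ first atoms and $O(T)$ values of $r$.

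Let $\mathcal F_0$ be generated by the covering atoms and the list of dense squares. Its entropy is $O(L/T^3)$.

### 4.2 Decorrelation by Conditioning

The *state* $S_Q$ of a square is the multiset of its atoms. A state is active at $z$ if one of its atoms is. Squares of level $i<I$ are *separated* if their parents are pairwise distinct. For $\mathcal F\supset\mathcal F_0$ and $z\in W$, set
$$\mathrm{err}_i(z)=\sum\big|\mathbb P(S_{Q_m}=\zeta_m,\,1\le m\le D\mid\mathcal F)-\mathbb P(S_{Q_1}=\zeta_1\mid\mathcal F)\,\mathbb P(S_{Q_m}=\zeta_m,\,2\le m\le D\mid\mathcal F)\big| .$$
The sum runs over $2\le D\le6$, separated level-$i$ squares $Q_1,\dots,Q_D$, and states $\zeta_m$ that are active at $z$. For $z\notin W$, set $\mathrm{err}_i(z)=0$.

**Lemma 3.** *There is $\mathcal F\supset\mathcal F_0$ with $\mathrm I(G;\mathcal F)\lesssim L/T^3$ and $\mathbb E\,\mathrm{err}_i(z)\lesssim1/A_i$ for all $i<I$.*

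*Proof.* In one *round* of level $i$, we select each level-$i$ square independently with probability $A_i^{-20}$, and reveal the selected squares and their states. Let $\mathcal F$ be generated by $\mathcal F_0$ and by $r_i<A_i^{16}$ independent rounds of each level $i$. A round reveals at most $2TLA_i^{-20}$ atoms on average, from an alphabet of size at most $e^{2T}$. This gives the information bound.

It suffices to prove the error bound on average over $r_i$, with $i$, $D$ and the other numbers of rounds fixed. Write $A=A_i$ and $\rho=A^{-20}$. Let $\mathcal G_r$ be the $\sigma$-algebra for $r_i=r$, and let $p_r(Q,\zeta)=\mathbb P(S_Q=\zeta\mid\mathcal G_r)$.

A possible state has at most $A^2T^4$ atoms. Thus, each square has at most $e^{A^3}$ states, and each state is active on a set of measure at most $A^3/L$. Atoms in separated squares are at distance at least $A^{300}/T^4$. By (3), two states of separated squares are both active on a set of measure $\lesssim A^{-295}/L$.

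We remove the absolute values in $\mathrm{err}_i$ by means of $\mathcal G_r$-measurable signs. The mean of the terms of order $D$ then equals
$$\mathbb E\sum_{Q,\ \zeta\ne\emptyset}\big(1_{\{S_Q=\zeta\}}-p_r(Q,\zeta)\big)K(Q,\zeta),\qquad K(Q,\zeta)=\sum_{\mathbf Q}w_{\mathbf Q}.\tag{6}$$
Here, $\mathbf Q=(Q_2,\dots,Q_D)$ is such that $(Q,\mathbf Q)$ is separated. The weight $w_{\mathbf Q}$ is the integral of the sign attached to $(z,Q,\zeta,Q_2,S_{Q_2},\dots,Q_D,S_{Q_D})$ over those $z\in W$ at which all these states are active. At each $z\in W$, at most $T^{30}\le A$ tuples are active. Hence, $\sum|w_{\mathbf Q}|\le A^4/L$, and the tuples that contain any given square contribute $\lesssim A^{-294}/L$ to this sum.

Let $K'$ be $\rho^{1-D}$ times the sum of $w_{\mathbf Q}$ over the tuples that are entirely selected in round $r+1$. It is $\mathcal G_{r+1}$-measurable. Given $G$ and $\mathcal G_r$, it has mean $K$. Since disjoint tuples are selected independently, its variance is $\lesssim\rho^{-10}A^{-290}L^{-2}=A^{-90}L^{-2}$. We truncate $K'$ to $[-A^4/L,A^4/L]$, which does not increase $|K'-K|$.

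At most $2TL$ squares are nonempty, so replacing $K$ by $K'$ changes (6) by $O(A^{-44})$. After conditioning on $\mathcal G_{r+1}$, the Cauchy–Schwarz inequality bounds what remains by
$$\frac{A^4}{L}\,\mathbb E\sum_{Q,\ \zeta\neq\emptyset}|p_{r+1}-p_r|\lesssim\frac{A^4}{L}(TL)^{1/2}\Big(\sum_Q\mathrm I(S_Q;\mathcal G_{r+1}\mid\mathcal G_r)\Big)^{1/2}.$$
By the chain rule, the last sums add up over $r$ to at most $\sum_Q\mathrm H(S_Q)\lesssim TL(A^3+\log(TL))\lesssim A^4L$. The average over $r<A^{16}$ is therefore $O(1/A)$. ∎

By Markov's inequality, we can now fix an outcome of $\mathcal F$ and a point $z=(j,l)\in W$ with the following properties. From here on, all probabilities are conditional on this choice.

* The bounds (4) and (5) hold, and $\mathrm{err}_i(z)\lesssim1/A_i$ for all $i<I$.
* At most $T^{103}$ dense squares meet $z$.
* The $j$th signal atom was not deleted, and $\mathbb P(G_j=1)\in[1/3,2/3]$.

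The last item uses $\mathrm I(G;\mathcal F)=o(L)$. Note that the dense squares are no longer random.

### 4.3 Almost Independent Families

For a square $b$, let $X_b$ be the sum of the values at $z$ of its atoms. We consider disjoint squares $b$ and variables $f_b=g_b(X_b)$, where $g_b$ is deterministic and 1-Lipschitz with $g_b(0)=0$. Then, $\sum_b|f_b|\le T^6$.

Given any family with $\sum|f_b|\le T^6$, let $(f_b^*)$ be independent with the same marginals. We call the family *almost independent* if
$$\sum_{D\le6}\ \sum_{b_1,\dots,b_D}\big|\mathbb Ef_{b_1}\cdots f_{b_D}-\mathbb Ef^*_{b_1}\cdots f^*_{b_D}\big|\lesssim T^{-40},$$
where indices may repeat. Since $\sum|\mathbb Ef_b|\le T^6$, the corresponding sum for the centered variables is then $o(1)$.

**Lemma 4.** *The following families are almost independent.*

1. *The family $(f_b)$, if the $b$ are separated squares of one level $i<I$.*
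2. *The family $(f_b)$, if the $b$ have one level $i+1\ge1$ and contain no dense square meeting $z$.*
3. *The family $(\sum_{b\subset B}f_b)_B$, if the $b$ have level at most $i$ and the $B$ are disjoint squares of level at least $i+6$.*

*Proof.* Call a tuple of squares of level at most $i$ *$i$-good* if the distinct level-$i$ squares that contain its members are separated. We claim that, for $D\le6$,
$$\sum_{i\text{-good}}\Big|\mathbb E\prod_{m}f_{b_m}-\prod_{Q\text{ of level }i}\mathbb E\prod_{m:\,b_m\subset Q}f_{b_m}\Big|\lesssim T^{60}/A_i.\tag{7}$$
Indeed, the probabilities of the active states of all level-$i$ squares sum to at most $T^6$. By telescoping, joint probabilities of active states of separated squares differ from the products of their marginals by $O(T^{24}\mathrm{err}_i)$ in total. For fixed states, the products $|f_{b_1}\cdots f_{b_D}|$ sum to $O(T^{36})$. This proves (7) and Item 1.

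For Item 2, we have $f_b=\sum_cg_b(X_c)$, with $c$ running over the children of $b$, unless $z$ is irregular. By (5), this substitution costs $O(T^{36-96})$ for the original and for the independent family. Now, we expand the products into tuples of children. A tuple that is not $i$-good contains two distinct siblings, whose product vanishes unless $z$ is irregular. These tuples again contribute $O(T^{36-96})$ for both families. The others are covered by (7).

For Item 3, we expand into tuples $(b_1,\dots,b_D)$. Membership in a common square of level $i'$ defines a partition of the indices. As $i'$ grows from $i$ to $i+6$, this partition coarsens at most five times. Thus, the tuple and all its subtuples are $i'$-good for some $i'\in\{i,\dots,i+5\}$. We apply (7) at level $i'$ to the whole tuple and to its part in each $B$. This compares both expectations with the same product, at total cost $O(T^{96}/A_0)$. ∎

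Adjacent squares may remain dependent. We therefore need partitions in which such dependence is rare.

**Lemma 5.** *For $0\le e\le E+1$, there is a deterministic partition $\mathcal A_e$ of the plane into squares with levels in $[i_e,i_e+J]$. It splits into $O(\Delta)$ classes, each as in Item 1 or Item 2 of Lemma 4.*

*Proof.* Let $\nu(b)$ count the dense squares in $b$ that meet $z$. Start at level $i_e+J$. Keep a square of level $i_e+m$ if $\nu(b)\ge\Delta^m$ or $m=0$, and subdivide it otherwise. As $\Delta^J>T^{103}$, all initial squares are subdivided.

A kept square with $\nu(b)\ge\Delta^m$ has a parent with $\nu<\Delta^{m+1}$. Hence, there are fewer than $\Delta$ such squares per parent, and those of each level split into at most $\Delta$ separated classes. The remaining squares have level $i_e$ and $\nu(b)=0$. ∎

### 4.4 Proof of Theorem 1

We say that $\mathcal A_e$ has *width* $a\ge1$ if there are intervals $J_b$ of length $2a$, with nearest-point projections $\pi_b$, such that
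$$\sum_{b\in\mathcal A_e}\mathbb P(X_b\notin J_b)\lesssim\delta,\qquad\sum_{b\in\mathcal A_e}\operatorname{Var}\pi_b(X_b)\le a^2 .$$
The implicit constant may grow with $e$. Clearly, $\mathcal A_0$ has width $T^6$.

Assume that $\mathcal A_e$ has width $a$. Set $Y_b=\pi_b(X_b)-\mathbb E\pi_b(X_b)$ and $Y=\sum_bY_b$, and set $Y_B=\sum_{b\subset B}Y_b$ for $B\in\mathcal A_{e+1}$. Lemma 4 applies with $g_b=\pi_b-\pi_b(0)$. The sixth-moment bound on each class of Lemma 5 and Minkowski's inequality give $\|Y\|_6\lesssim\Delta a$.

There are constants $c_B$ such that $X_B=Y_B+c_B$ whenever $X_b\in J_b$ for all $b\subset B$. With $c=\sum c_B$, (4) shows that $|Y+c|\le1/10$ outside an event of probability $O(\delta)$. In particular, $|c|\le 1/10+2\|Y\|_2$. By Hölder's inequality,
$$\mathbb EY^2\le\mathbb E(Y+c)^2\le1/100+C\delta^{2/3}\Delta^2a^2 .$$
Hence, Item 3 of Lemma 4 yields
$$\sum_B\mathbb EY_B^2\le v:=1/50+C\delta^{2/3}\Delta^2a^2 .\tag{8}$$

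Set $a'=v^{1/2}\delta^{-1/4}$, and let $N'$ count the $B$ with $|Y_B|>a'$. As $|c|\lesssim v^{1/2}$, we have $\mathbb P(|Y|>a'/2)\lesssim\delta$. If $|Y|\le a'/2$ and $|Y_B|>a'$, then $|Y-Y_B|>a'/2$. Using $N'\le1_{\{N'\ge1\}}+N'(N'-1)$ and Item 3 again, we obtain
$$\mathbb EN'\lesssim\delta+a'^{-4}\,\mathbb E\Big[\sum_BY_B^2(Y-Y_B)^2+\sum_{B\ne B'}Y_B^2Y_{B'}^2\Big]\lesssim\delta+\frac{v^2}{a'^4}\lesssim\delta .$$
Thus, the intervals $J_B=[c_B-a',c_B+a']$ satisfy $\sum_B\mathbb P(X_B\notin J_B)\lesssim\delta$. Moreover,
$$\sum_B\operatorname{Var}\pi_B(X_B)\le\sum_B\mathbb EY_B^2+a'^2\sum_b\mathbb P(X_b\notin J_b)\le a'^2 .$$
So, $\mathcal A_{e+1}$ has width $a'\lesssim\delta^{-1/4}+\delta^{1/24}a$.

After $E$ steps, the width is $O(\delta^{-1/4})$. Then, (8) gives
$$\sum_{B\in\mathcal A_{E+1}}\mathbb EY_B^2\le1/50+O(\delta^{1/12}).$$
However, the square $B$ that contains $(0,j)$ has side less than $L/4$. It contains only signal atoms, so that $X_B=G_j$. Hence, $Y_B$ takes each of the values $\pm1-c_B$ with probability at least $1/4$, and $\mathbb EY_B^2\ge1/2$. This contradiction proves Theorem 1. ∎

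## 5 Approximation Rates for $1\le p<2$

### 5.1 Failure of the Rate $n^{-s/d}$

Let $\phi\ge0$ be smooth with $\int\phi=1$ and with support in a sufficiently small ball around the origin. Our targets are
$$f_G(x)=\sum_{j=1}^LG_j\,\phi(Lx',Lx_d-j),\qquad G\in\{\pm1\}^L .$$
After a translation and dilation, $\Omega$ contains any prescribed cube. We take this cube large enough for the test functions below and for Lemma 2.

**Theorem 2.** *Let $d\ge2$, $k\ge0$, $1\le p<2$ and $B>0$. There is $\varepsilon>0$ such that, for every large $L$, some $G$ satisfies*
$$\|f_G-F\|_{L_p(\Omega)}>L^{-\varepsilon}L^{-(d-1)/p}\quad\text{for all }F\in\Sigma^k_n\text{ with }n\le L^{d+B\varepsilon}.$$

*Proof.* Set $\delta=L^{-\varepsilon}$ and $R=\lceil\delta^{-B-d-1}\rceil$, where $\varepsilon$ is fixed at the end. A quantity is *negligible* if it is $O(L^{-m})$ for every $m$. Assume that every $G$ admits a network $F$ that violates the claim, and set $u=(F-f_G)1_\Omega$. Note that $\|F\|_{L_1(\Omega)}\lesssim1$.

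*Step 1: test functions.* Choose a smooth $w$, supported in $\{|x'|_\infty\le1/8\}$ and equal to one near the origin. Choose a real Schwartz function $\psi$ with spectrum in $\{a\le|\tau|\le2a\}$ for some $a\ge1$, such that $\psi(0)=1$ and $\sum_{j\ne0}|\psi(j)|\le1/200$. The last condition is achieved by dilation. Then, $\Psi_0(x)=w(x')\psi(x_d)$ equals $\Psi_{H_0}$, where
$$\widehat H_0(\tau,\eta)=k!\,(-i\tau)^{-k-1}|\tau|^{1-d}\,\widehat\psi(\tau)\,w(\eta/\tau).$$

Let $\beta$ be one of $R$ translates of a smooth $2\pi$-periodic function with mean one. We choose these translates as rescaled bumps with pairwise disjoint supports, so that their Fourier coefficients are $\lesssim(1+|\nu|/R)^{-m}$. Set
$$H(t,\omega)=H_0(t,\omega)\,\beta\big(100a(t+\omega_1/2)\big).$$
The spectrum of $H-H_0$ consists of copies of that of $H_0$, shifted by $100a\nu(1,e_1/2)$ with $\nu\ne0$. By Lemma 1, $\Psi_H=\Psi_0+\Psi_1$, where $\Psi_1$ is supported in $\{|x'-e_1/2|_\infty\le1/8\}$. Each derivative of $H$ or $\Psi_1$ is $\lesssim R^{C}(1+|\cdot|)^{-m}$, where the exponent $C$ depends on the derivative but not on $m$. For $\Psi_1$, this follows by integration by parts in $\tau$.

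A *test* is a pair $(j,l)\in\{1,\dots,L\}\times\{1,\dots,L\}^{d-1}$. We set
$$\Phi_{j,l}(x)=L^d\,\Psi_H(x',Lx_d-j-l\cdot x').$$

*Step 2: most tests annihilate $F$.* Write the nonvertical hyperplanes of $F$ as $x_d=t_i'+\omega_i\cdot x'$. Call a test *bad* if some point $(Lt_i'-j,L\omega_i-l)$ has norm at most $2/\delta$ and $H$ is nonzero there. There are $O(n\delta^{-d})$ pairs of a neuron and a test within this distance, and each pair is bad for at most one translate $\beta$. Hence, we can choose $\beta$ such that only a fraction $O(\delta)$ of the tests is bad.

Fix a test that is not bad, and write $\Phi_{j,l}=\partial_d^{k+1}\Theta$ with $\Theta$ Schwartz. Set $\Phi^c=\partial_d^{k+1}(\chi(x_d)\Theta)$, where $\chi\in C_c^\infty$ equals one on $[-d-1,d+1]$. Every Schwartz seminorm of $\Phi_{j,l}-\Phi^c$ is negligible. The function $h^c(t,\theta)=\int\Phi^c\,\sigma_k(\theta\cdot x-t)\,dx$ has the parity and support required in Lemma 2, because $\Phi^c$ has compact support and annihilates polynomials of degree $k$.

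By (1), the corresponding function for $\Phi_{j,l}$ is
$$h(t,\theta)=\theta_d^k\,L^{d-k-1}H(\zeta),\qquad\zeta=(Lt/\theta_d-j,\,-L\theta'/\theta_d-l),\quad\theta_d>0 .$$
Multiply $h$ by a smooth cutoff in $\zeta$ that equals one for $|\zeta|\le1/\delta$ and zero for $|\zeta|\ge2/\delta$, and extend by parity. The result $h^0$ vanishes at every neuron of $F$. Since $1/\theta_d\lesssim1+|\zeta|$, the decay of $H$ shows that $h^c-h^0$ is negligible in $C^{k+d+2}$. By Lemma 2, $\int_\Omega F\,\Phi_{j,l}$ is negligible.

The function $\Psi_1$ vanishes over the support of $f_G$. If the support of $\phi$ is small enough, the choice of $\psi$ gives $|\int f_G\Phi_{j,l}-G_j|\le1/100$. For $m=0,1$, set
$$U_mu(j,l)=L^d\int u(x)\,\Psi_m(x',Lx_d-j-l\cdot x')\,dx .$$
Then, for all but a fraction $O(\delta)$ of the tests,
$$|G_j+U_0u(j,l)+U_1u(j,l)|\le2/100.\tag{9}$$

*Step 3: only the peaks of the residual matter.* Give the tests the uniform probability measure. With $\kappa_0=1$ and $\kappa_1=\kappa=R^C$ for a large $C=C(d,k)$, it holds that
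$$\|U_mu\|_q^q\lesssim\kappa_m^q\,L^{d-1}\|u\|_q^q,\qquad1\le q\le2.\tag{10}$$
For $q=1$, we sum the decay of $\Psi_m$ over $j$. For $q=2$, (2) shows that the Gram matrix of the functions $\Psi_m(x',Lx_d-j-l\cdot x')$ has absolute row sums $O(\kappa_m^2/L)$, and Schur's test applies. The other cases follow by interpolation.

In particular, $\|U_0u\|_p^p\lesssim\delta$. Next, define $\lambda\in(0,1)$ by $\lambda^{2-p}=\delta/\kappa^2$. This is the only step that needs the strict inequality $p<2$. Split $u=u_1+u_2$ with $u_1=u1_{\{|u|>\lambda\}}$. Then,
$$\|u_1\|_1\le\lambda^{-1}L^{1-d},\qquad\|u_2\|_2^2\le\lambda^{2-p}L^{1-d},$$
and (10) gives $\|U_1u_2\|_2^2\lesssim\delta$.

*Step 4: reduction to lines.* The signed measure $L^du_1\,dx$ has total variation at most $L/\lambda$, and only its part over the support of $\Psi_1$ is relevant. We draw $N=\lceil\kappa^2L/(\lambda^2\delta)\rceil$ independent samples $x^{(i)}$, with signs $\epsilon_i\in\{0,\pm1\}$, such that
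$$V(j,l)=\frac{L}{\lambda N}\sum_{i=1}^N\epsilon_i\,\Psi_1\big(x^{(i)\prime},Lx^{(i)}_d-j-l\cdot x^{(i)\prime}\big)$$
has mean $U_1u_1(j,l)$. Its variance, averaged over the tests, is $\lesssim N^{-1}(L/\lambda)^2\kappa^2/L\le\delta$. We fix a sample with $\|V-U_1u_1\|_2^2\lesssim\delta$.

Choose $C_0=C_0(d,k,p,B)\ge1$ with $N\le\delta^{-C_0}L$. Let $T\in[\delta^{-C_0},2\delta^{-C_0})$ be a power of two. Set $\alpha=1/(2C_0)$, take $C_1$ from Theorem 1, and fix $\varepsilon=1/(2C_0C_1)$. For large $L$, we then have $T^{C_1}\le L\le e^T$.

Round the samples to $L^{-3}\mathbb Z^d$, and replace $\Psi_1$ by zero where its last argument exceeds $T/2$ in modulus. This changes $V$ uniformly by $o(1)$. By (9) and Markov's inequality, $|G_j+V(j,l)|\le1/10$ for all but a fraction $O(\delta)$ of the tests. By averaging, the same holds on the grid of all $(j,l_1)$ for some fixed $l''=(l_2,\dots,l_{d-1})$.

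On this grid, the nonzero summand of $V$ that belongs to a sample $x$ is an atom with position
$$y=\Big(\lfloor Lx_1\rfloor,\ \Big\lfloor Lx_d-\sum_{m=2}^{d-1}l_mx_m\Big\rfloor\Big),\qquad y_1\ge L/4 .$$
It is determined by the rounded point, the sign, $l''$ and $\beta$. Thus, all atoms come from one set of size $L^{O(1)}\le e^T$ that does not depend on $G$. As $N\le TL$ and $\delta=o(T^{-\alpha})$, this contradicts Theorem 1. ∎

**Corollary 1.** *For $d\ge2$, $k\ge0$, $s>0$ and $1\le p<2$, there is $r_0<s/d$ such that $E_n\gtrsim n^{-r_0}$.*

*Proof.* The bumps have disjoint supports, so $\|f_G\|_{W^s_p}\lesssim L^{s-(d-1)/p}$. Apply Theorem 2 with $B=2d/s$ and $L=\lceil n^{1/(d+B\varepsilon)}\rceil$. This gives $E_n\gtrsim L^{-s-\varepsilon}$, which is the claim with $r_0=\frac sd\cdot\frac{s+\varepsilon}{s+2\varepsilon}$. ∎

**Remark 1.** Let $d\ge2$ and let $1\le s\le k+(d+1)/2$ be an integer. Together with [7, Cor. 2], Corollary 1 shows that $E_n=O(n^{-s/d})$ on the unit ball if and only if $p\ge2$. Since $\|f_G\|_{W^s_q}\lesssim L^{s-(d-1)/q}$, the rate also fails for $W^s_q$ in $L_p$ whenever $1\le q\le p<2$.

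### 5.2 A Bound on the Loss

For $s>d(1/p-1/2)$, one can embed $W^s_p$ into an $L_2$-Sobolev space and apply [14], which costs $(2/p-1)/2$ in the exponent. The next result holds for all $s>0$ and costs at most $(2/p-1)/d$ until saturation. As in [14], we decompose into ridge functions and replace each by a spline. The gain comes from placing slopes and knots on lattices, which concentrates the error.

**Theorem 3.** *For $d\ge2$, $k\ge0$, $s>0$ and $1\le p<2$, it holds that $E_n\lesssim n^{-r_1}(\log n)^{k+3}$ for $n\ge2$, where $r_1=\min\{k+1,s/(d+\gamma)\}$ and $\gamma=(2/p-1)/(k+1)$.*

*Proof.* We may assume that $\Omega\subset[-\frac12,\frac12]^d$ and that the extension of $f$ is supported in $Q=[-1,1]^d$. A Littlewood–Paley decomposition and a conic partition of unity split $f$ into a smooth part and $d$ pieces for each $L=1,2,4,\dots$. Up to a permutation of the coordinates, each piece $f_L$ is given by a smooth multiplier supported in $\{|\xi|\le2L,\ |\xi_d|\ge cL\}$.

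The symbol of $\Delta^m_{e_d/L}$ does not vanish on this set. Hence, $\widehat f_L=\mu(\cdot/L)\,\widehat g$, where $g=\Delta^m_{e_d/L}f$ and $\mu\in C_c^\infty$ is fixed. The function $g$ is supported in $\{|x'|_\infty\le1\}$, and $\|f_L\|_p\lesssim\|g\|_p\lesssim L^{-s}$.

Set $a(\rho,\omega)=|\rho|^{d-1}\mu(\rho\omega,\rho)$. For $M\in\mathbb N$ and $\nu\in\mathbb Z$, define
$$P_\nu g(x)=L\sum_{l\in\mathbb Z^{d-1}}\int\Big(\frac{\rho}{\rho+2\pi\nu M}\Big)^{k+1}a(\rho,l/L)\,\widehat g(\rho l,\rho L)\,e^{i(\rho+2\pi\nu M)(Lx_d+l\cdot x')}\,d\rho .$$
Only $c\le|\rho|\le2$ and $O(L^{d-1})$ values of $l$ contribute. The $(k+1)$th derivative of
$$t\mapsto\sum_\nu(\rho+2\pi\nu M)^{-k-1}e^{i(\rho+2\pi\nu M)t}$$
is a measure on $\mathbb Z/M$. This function is thus a spline of degree $k$, and $\operatorname{Re}\sum_\nu P_\nu g$ coincides on $Q$ with a network of $O(L^dM)$ neurons.

By Poisson summation,
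$$\Big|\sum_la(\rho,l/L)e^{il\cdot\zeta}\Big|\lesssim L^{d-1}\big(1+L\operatorname{dist}(\zeta,2\pi\mathbb Z^{d-1})\big)^{-d}.\tag{11}$$
In the kernel of $P_\nu$ at $(x,y)$, this sum occurs with $\zeta=\rho(x'-y')+2\pi\nu Mx'$. For $\nu=0$, we have $|\zeta|_\infty\le4<2\pi$, and the central Poisson term reproduces $f_L$. Hence, $P_0g-f_L$ and all its derivatives decay on $Q$ faster than any power of $L$.

For $\nu\ne0$, we have $|\rho+2\pi\nu M|\ge4$, so the right-hand side of (11) has a bounded integral over $x\in Q$. This gives
$$\|P_\nu g\|_{L_1(Q)}\lesssim L\,|\nu M|^{-k-1}\|g\|_1 .$$
Plancherel's theorem in $x_d$ and Parseval's identity in $x'$ give
$$\|P_\nu g\|^2_{L_2([-1,1]^{d-1}\times\mathbb R)}\lesssim|\nu M|^{-2k-2}\,L\int_{c\le|\rho|\le2}\sum_l|\widehat g(\rho l,\rho L)|^2d\rho\lesssim|\nu M|^{-2k-2}\|g\|_2^2 .$$
Both bounds hold for all $g$ supported in $\{|x'|_\infty\le1\}$. By interpolation,
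$$\|P_\nu g\|_{L_p(Q)}\lesssim L^{2/p-1}|\nu M|^{-k-1}\|g\|_p.\tag{12}$$

For $L^{d+\gamma}\le n$, take $M=\lceil n/L^d\rceil$ and sum (12) over $0<|\nu|\le n^{2k+3}$. The remaining terms have disjoint spectra in $x_d$. Using $|\widehat g|\lesssim1$ for the $O(L^{d-1})$ relevant values of $l$, their sum has $L_2$-norm $\lesssim L^{d/2}n^{-k-3/2}\le n^{-k-1}$. The error at level $L$ is therefore
$$\lesssim L^{-s}\big(L^{d+\gamma}/n\big)^{k+1}\log n+n^{-k-1}\lesssim n^{-r_1}\log n .$$
Discarding the levels with $L^{d+\gamma}>n$ costs $O(n^{-s/(d+\gamma)})$.

What remains is the smooth part plus the differences $f_L-P_0g$, a function with uniformly bounded derivatives of each order on $Q$. On $\Omega$, it equals a series $\sum_{\xi\in\mathbb Z^d}c_\xi e^{i\pi\xi\cdot x}$ with rapidly decaying coefficients. We approximate each term by a ridge spline with $\lfloor n(1+|\xi|)^{-d-1}\rfloor$ pieces, or by zero if this number vanishes. This uses $O(n)$ neurons and has error $O(n^{-k-1})$.

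Altogether, $O(n\log n)$ neurons achieve the error $O(n^{-r_1}\log^2n)$, which implies the claim. ∎

## 6 Conclusions

In every dimension $d\ge2$, shallow ReLU$^k$ networks fall short of the rate $n^{-s/d}$ by a power of $n$ as soon as $p<2$. The obstruction becomes visible once test functions are prescribed in the Radon domain, which the Lizorkin space permits. Up to logarithms and below saturation, the loss amounts to raising the dimension by at most $(2/p-1)/(k+1)$. The exact exponent between our two bounds remains open.

## Appendix A. Proof of Lemma 2

We start with a bound for exponential sums $m(\xi)=\sum_{i\le n}a_ie^{i\xi\cdot z_i}$ with $z_i\in\mathbb R^d$ and arbitrary coefficients. For all $\xi,v\in\mathbb R^d$,
$$|m(\xi)|\le e^2\sum_{\nu=1}^{n^3}|m(\xi+\nu v)|.\tag{13}$$
To see this, set $r=1-1/n$ and $q(\zeta)=(1-\zeta)\sum_{j<n^2}(r\zeta)^j$. Then, $q(0)=1$ and $q(1)=0$. On the unit circle, $|1-\zeta|/|1-r\zeta|\le2/(1+r)$, so that $|q|\le(1+1/n)(1+e^{-n})$. Hence, the polynomial $\prod_iq(\zeta e^{-iv\cdot z_i})=\sum_{\nu\le n^3}c_\nu\zeta^\nu$ has $c_0=1$ and $|c_\nu|\le e^2$. By construction, $\sum_\nu c_\nu m(\xi+\nu v)=0$, which gives (13).

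Using an even partition of unity on the sphere and permuting the coordinates, we may assume that $h$ vanishes unless $|\theta_d|\ge1/(2\sqrt d)$. Replacing $(a_i,t_i,\theta_i)$ by $((-1)^{k+1}a_i,-t_i,-\theta_i)$ changes a neuron by a polynomial of degree $k$ and preserves $a_ih(t_i,\theta_i)$. Thus,
$$F=\sum_ia_i'\,\sigma_k(x_d-t_i'-\omega_i\cdot x')+F_0,$$
where $F_0$ is a polynomial of degree at most $k$ on each vertical line. The sum to be estimated becomes $\sum_ia_i'\tilde h(t_i',\omega_i)$. Here, $\tilde h$ is supported in a fixed cube $[-R_1,R_1]^d$, and $\|\tilde h\|_{C^{k+d+2}}\lesssim\|h\|_{C^{k+d+2}}$.

Set $D=dR_1+3$ and $Q_*=[-D,D]^d$. By a volume count, there are $y_0\in[-1,1]^{d-1}$ and $b\in[D-2,D-1]$ such that both points $(y_0,\pm b)$ are at distance more than $2\rho$ from all hyperplanes, where $\rho=c/n$. Let $\chi$ equal one on $[-b,b]$ and vanish outside $[-b-\rho,b+\rho]$, with $|\chi^{(j)}|\lesssim n^j$.

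For $|y-y_0|\le\rho$, the number $\chi(t_i'+\omega_i\cdot y)$ is $0$ or $1$ and does not depend on $y$. Let $\mathcal I$ be the set of indices for which it is $1$. This set contains all $i$ with $\tilde h(t_i',\omega_i)\ne0$. Define
$$m(\tau,\eta)=\sum_{i\in\mathcal I}a_i'e^{i(\tau t_i'+\eta\cdot\omega_i)} .$$
Testing $F(y,\cdot)$ against $\partial_d^{k+1}(\chi e^{i\tau x_d})$ gives
$$|m(\tau,\tau y)|\lesssim(n+|\tau|)^{k+1}\int_{-D}^D|F(y,x_d)|\,dx_d,\qquad|y-y_0|\le\rho.\tag{14}$$

Given $\xi=(\tau,\eta)$, we apply (13) with $v=\Lambda(1,y)$, where $|y-y_0|\le\rho/2$ and $\Lambda=Cn(1+|\xi|)$. Then, $\xi+\nu v=(\tau+\nu\Lambda)(1,y_\nu)$ with $y_\nu=(\eta+\nu\Lambda y)/(\tau+\nu\Lambda)$. For large $C$, we have $|y_\nu-y|\le\rho/2$, and $y\mapsto y_\nu$ is a similarity with ratio in $[1/2,2]$. Inserting (14) and averaging over $y$, we obtain
$$|m(\xi)|\lesssim n^{C}(1+|\xi|)^{k+1}\|F\|_{L_1(Q_*)} .$$
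Finally, $\sum_ia_i'\tilde h(t_i',\omega_i)=\int\widehat{\tilde h}\,m\,d\xi$ and $|\widehat{\tilde h}(\xi)|\lesssim\|h\|_{C^{k+d+2}}(1+|\xi|)^{-k-d-2}$. ∎
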